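\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Torsion of a Coherent Sheaf \\ and its Boij--S\"oderberg Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sExt}{{\mathcal E}xt}
\newcommand{\h}{{\rm h}}
\newcommand{\HH}{{\rm H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
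\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Eisenbud and Schreyer asked whether a coherent sheaf on $\P^n$ must be
torsion-free if its cohomology table is a series of tables of supernatural
vector bundles. We prove that it must, for every $n$ and in every
characteristic. More precisely, the series determines the multiplicity of each
graded piece of the dimension filtration of the sheaf and bounds its
Harder--Narasimhan polygon. The rate of convergence of the series determines
the largest $k$ for which the sheaf is locally a $k$th syzygy.
\end{abstract}

\section{Introduction}
In 2009, Eisenbud and Schreyer~\cite{es09} proved that the cohomology table of
a vector bundle on $\P^n$ is a finite positive combination of tables of
supernatural bundles. They then extended this result to an arbitrary coherent
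sheaf $\sF$~\cite{es10}. The combination becomes a possibly infinite series
\begin{equation}
 \gamma(\sF)=\sum_{z\in Z} q_z\,\gamma^z, \qquad q_z>0.
 \label{eq:series}
\end{equation}
Here $z$ runs through a chain of decreasing sequences of integers, and
$\gamma^z$ is, up to a scalar, the table of a sheaf whose support has dimension
equal to the length $\ell(z)$ of $z$. The terms of length $n$ are the ones that
come from vector bundles. They asked whether $\sF$ is necessarily torsion-free
when no other terms occur. Since every $\gamma^z$ is a limit of multiples of
tables of vector bundles, no closed condition on tables can decide this.
Anghel and Chindea~\cite{ac} recently answered the question for $n=2$.
In this paper we answer it for all $n$.

The answer is a special case of a comparison between (\ref{eq:series}) and the
dimension filtration of $\sF$. Let $\sF_s$ be the largest subsheaf of $\sF$ of
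dimension at most $s$, and let $\gr_s\sF=\sF_s/\sF_{s-1}$. We prove that for
every $s$
\[
 s!\sum_{\ell(z)=s}q_z=\mbox{the multiplicity of }\gr_s\sF
\]
(Theorem~\ref{th:rank}). So the lengths that occur in the series are exactly
the dimensions of the associated subvarieties of $\sF$. We also prove that a
weighted tail of the series decays exactly like $N^{-k}$, where $k$ is the
largest integer such that $\sF$ is locally a $k$th syzygy
(Theorem~\ref{th:rate}). Finally, we show that the terms of length $s$ bound
the Harder--Narasimhan polygon of $\gr_s\sF$ (Theorem~\ref{th:slope}). Anghel
and Chindea proved a bound of this kind in the top dimension
$s=\dim\sF$~\cite[Theorems A and F]{ac}. The cases $s<\dim \sF$ are the new
ones.

The proofs use two techniques: (1) a comparison of very negative twists with
one positive twist, and (2) restriction to a module with a pure resolution.

\vspace{1mm}
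(1) The finiteness of a single entry $\h^0\sF(b)$ gives a summable bound for
the terms of (\ref{eq:series}) in all the entries $N^{-s}\h^s\sF(-N)$ at once.
We may therefore let $N$ tend to infinity term by term. Local duality
identifies the limit.

\vspace{1mm}
(2) Tensoring $\sF$ with a pure resolution gives a spectral sequence, and hence
a linear inequality for $\gamma(\sF)$. This idea is due to Eisenbud and
Schreyer~\cite{es09}. Its application to slopes of subsheaves is due to Anghel
and Chindea~\cite{ac}. We use their functional with a resolution of length
$s-1$, where $s$ may be smaller than $\dim\sF$. The resulting inequality has an
additional term on each side: one comes from $\sF_{s-1}$, and the other from
the sequences of length $s-1$. By (1), these two terms are equal.

\section{Cohomology tables}
This section fixes the notation and states the results that we quote.
Throughout, $K$ is an algebraically closed field of arbitrary characteristic,
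$n\geq 1$, and $\sF$ is a coherent sheaf on $\P^n=\P^n_K$.

\subsection{Supernatural series}
The {\it cohomology table} $\gamma(\sF)$ has the entries
$\gamma_{i,t}(\sF)=\h^i\sF(t)$ for $0\leq i\leq n$ and $t\in\Z$.
A {\it root sequence} is a sequence of integers $z=(z_1>\cdots>z_s)$ of length
$\ell(z)=s$, where $0\leq s\leq n$. We set $P_z(t)=\prod_j(t-z_j)$ and define
a table $\gamma^z$ by
\[
 \gamma^z_{i,t}=
 \begin{cases}
  |P_z(t)| & \mbox{if exactly $i$ of the roots $z_j$ exceed $t$},\\
  0 & \mbox{otherwise}.
 \end{cases}
\]
Thus $\sum_i(-1)^i\gamma^z_{i,t}=P_z(t)$. The table $\gamma^z$ is proportional
to that of a vector bundle on a linear subspace of dimension
$\ell(z)$~\cite{es09}. Root sequences are ordered termwise, after setting
$z_j=-\infty$ for $j>\ell(z)$. A {\it chain} is a totally ordered set of root
sequences.

By an {\it expansion} of $\sF$ we mean an expression (\ref{eq:series}) that
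converges in every entry, where $Z$ is any set of root sequences and the $q_z$
are positive real numbers.

\begin{theorem}[\cite{es10}]
Every coherent sheaf on $\P^n$ has a unique expansion for which $Z$ is a chain.
\label{th:es}
\end{theorem}

\noindent
We call this expansion the {\it Boij--S\"oderberg series} of $\sF$. The chain
condition will not be needed until Section~\ref{sec:slope}. In that section we
also use the existence of pure resolutions:

\begin{theorem}[\cite{es09}; \cite{efw} in characteristic zero]
Let $d_0<\cdots<d_c$ be integers and let $R=K[y_1,\dots,y_c]$. There is a
nonzero graded $R$-module of finite length with a free resolution
\[
 0\rightarrow R(-d_c)^{\beta_c}\rightarrow\cdots\rightarrow
 R(-d_0)^{\beta_0}.
\]
\label{th:pure}
\end{theorem}

\noindent
By the Herzog--K\"uhl equations~\cite{hk}, there is a constant $\beta>0$ such
that $\beta_p=\beta/\prod_{j\neq p}|d_j-d_p|$ for all $p$.

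\subsection{Dimension filtration}
For a coherent sheaf $\sG$ of dimension at most $s$, we define $\rk_s\sG$ and,
if $s\geq1$, also $\deg_s\sG$ by
\[
 \chi(\sG(t))=\rk_s\sG\,\frac{t^s}{s!}
 +\Big(\deg_s\sG+\frac{s+1}{2}\rk_s\sG\Big)\frac{t^{s-1}}{(s-1)!}+\cdots.
\]
For a sheaf on $\P^s$ these are the usual rank and degree. In general,
$\rk_s\sG$ is the sum, over the $s$-dimensional components of the support, of
the length of $\sG$ at the generic point times the degree of the component.

Let $\sF_s$ and $\gr_s\sF$ be as in the introduction, with $\sF_{-1}=0$, and set
\[
 r_s(\sF)=\rk_s(\gr_s\sF)=\rk_s(\sF_s).
\]
This number is the arithmetic degree of $\sF$ in dimension $s$. It is positive
if and only if $\sF$ has an associated subvariety of dimension $s$. We write
$\sK^i=\sExt^{n-i}(\sF,\omega_{\P^n})$. The following lemma is standard.

\begin{lemma}
We have $\h^i\sF(-N)=\chi(\sK^i(N))$ for $N\gg0$. Furthermore,
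$\dim\sK^i\leq i$ and $\rk_i\sK^i=r_i(\sF)$. In particular,
\[
 \lim_{N\rightarrow\infty}\frac{\h^i\sF(-N)}{N^i}=\frac{r_i(\sF)}{i!}.
\]
\label{th:duality}
\end{lemma}
\begin{proof}
By Serre duality, $\HH^i\sF(-N)$ is dual to $\Ext^{n-i}(\sF,\omega_{\P^n}(N))$.
For $N\gg0$ this space equals $\HH^0\sK^i(N)$, and the higher cohomology of
$\sK^i(N)$ vanishes.

Let $x$ be a point whose closure has dimension $e$. The local ring $\cO_x$ is
regular of dimension $n-e$, so $\sK^i_x=0$ if $e>i$. If $e=i$, then local
duality shows that $\sK^i_x$ is the Matlis dual of
$\HH^0_{\mathfrak m_x}(\sF_x)=(\sF_i)_x$. Hence $\sK^i$ and $\sF_i$ have the
same length at $x$.
\end{proof}

\section{Multiplicities}
In this section we answer the question of Eisenbud and Schreyer. Fix an
expansion (\ref{eq:series}) of $\sF$. The argument has three steps:
\begin{itemize}
\item[(1)] Bound all roots from above.
\item[(2)] Bound the terms at negative twists by the terms at one positive
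twist.
\item[(3)] Pass to the limit.
\end{itemize}

\begin{lemma}
There is an integer $b\geq1$ such that every root of every $z\in Z$ is less
than $b$. For this $b$, we have
\begin{equation}
 \sum_{z\in Z}q_zP_z(b)=\h^0\sF(b)<\infty.
 \label{eq:finite}
\end{equation}
\label{th:roots}
\end{lemma}
\begin{proof}
Choose $m\geq0$ such that $\HH^i\sF(t)=0$ for all $i>0$ and $t\geq m$, and put
$b=m+n$. Let $z\in Z$ be nonempty, and let $j\geq1$ be the largest index with
$z_j=z_1-j+1$. Then $t=z_1-j$ is not a root, and exactly $j$ roots exceed it.
So $\h^j\sF(t)\geq q_z\gamma^z_{j,t}>0$. It follows that $t<m$, and hence
$z_1<b$. Equation (\ref{eq:finite}) is the $(0,b)$ entry of (\ref{eq:series}).
\end{proof}

We keep this $b$ for the rest of the paper. For an integer $N\geq1$, let
\[
 u_z(N)=\prod_{j\,:\,z_j<-N}|z_j|,
\]
where an empty product equals $1$.

\begin{lemma}
For $z\in Z$, $0\leq i\leq n$ and $N\geq b$, we have
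\[
 \gamma^z_{i,-N}\leq(2N)^iu_z(N) \quad\mbox{and}\quad u_z(N)\leq P_z(b).
\]
\label{th:domination}
\end{lemma}
\begin{proof}
If $\gamma^z_{i,-N}\neq0$, then $i$ roots are greater than $-N$ and the
remaining ones are less than $-N$. A root of the first kind contributes a
factor $z_j+N\leq2N$ to $|P_z(-N)|$. A root of the second kind contributes a
factor $|z_j|-N\leq|z_j|$. This proves the first inequality. The second holds
because each factor $b-z_j$ of $P_z(b)$ is at least $1$, and is at least
$|z_j|$ when $z_j<0$.
\end{proof}

\begin{theorem}
For every expansion of $\sF$ and every $0\leq s\leq n$,
\[
 s!\sum_{z\in Z,\ \ell(z)=s}q_z=r_s(\sF).
\]
\label{th:rank}
\end{theorem}
\begin{proof}
The $(s,-N)$ entry of (\ref{eq:series}) gives
\begin{equation}
 \frac{\h^s\sF(-N)}{N^s}=\sum_{z\in Z}q_z\frac{\gamma^z_{s,-N}}{N^s}.
 \label{eq:entry}
\end{equation}
By Lemma~\ref{th:domination}, for all $N\geq b$ the term indexed by $z$ lies
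between $0$ and $2^sq_zP_z(b)$. These bounds do not depend on $N$, and they are
summable by (\ref{eq:finite}). So the dominated convergence theorem applies to
(\ref{eq:entry}).

Fix $z$. For large $N$ all its roots exceed $-N$, and the only nonzero entry of
$\gamma^z$ at the twist $-N$ is $\prod_j(N+z_j)$, in row $\ell(z)$. Thus the
term indexed by $z$ tends to $q_z$ if $\ell(z)=s$, and to $0$ otherwise. The
left side of (\ref{eq:entry}) tends to $r_s(\sF)/s!$ by Lemma~\ref{th:duality}.
\end{proof}

\begin{corollary}
A root sequence of length $s$ occurs in the Boij--S\"oderberg series of $\sF$
if and only if $\sF$ has an associated subvariety of dimension $s$. In
particular, $\sF$ is torsion-free if and only if its series involves only
tables of vector bundles on $\P^n$.
\label{th:question}
\end{corollary}
\begin{proof}
All $q_z$ are positive, so length $s$ occurs precisely when $r_s(\sF)>0$. The
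sheaf $\sF$ is torsion-free precisely when $r_s(\sF)=0$ for all $s<n$.
\end{proof}

\begin{remark}
(i) The numbers $r_s$ are additive on convergent series of tables. Indeed,
suppose that $\gamma(\sF)=\sum_ac_a\gamma(\sG_a)$ for countably many coherent
sheaves $\sG_a$ and $c_a>0$. Substituting the series of each $\sG_a$ gives an
expansion of $\sF$, so $r_s(\sF)=\sum_ac_ar_s(\sG_a)$. Hence the table of a
sheaf with nonzero torsion is not a positive series of tables of any
torsion-free sheaves.

\vspace{1mm}
\noindent
(ii) The statement in (i) fails for limits. If $\ell(z)<n$, then
$k^{-1}\gamma^{(z,-k)}$ converges to $\gamma^z$ in every entry as
$k\rightarrow\infty$.
\end{remark}

\section{Rate of convergence}
Corollary~\ref{th:question} characterizes the sheaves that are locally first
syzygies. We now treat higher syzygies. We first compare a tail of the
expansion with the cohomology of $\sF$, and then read off its order of decay.

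Let $Z(N)$ be the set of $z\in Z$ that have fewer than $n$ roots $\geq-N$. In
other words, either $\ell(z)<n$ or $z_n<-N$. We define
\[
 \tau(N)=\sum_{z\in Z(N)}q_zu_z(N) \quad\mbox{and}\quad
 \eta(N)=\sum_{i=0}^{n-1}\frac{\h^i\sF(-N)}{N^i}.
\]
For $N\geq b$ the first sum converges, by Lemmas~\ref{th:roots}
and~\ref{th:domination}.

\begin{proposition}
Let $N\geq\max(b,8^{n+1})$, and put $N_l=\lfloor N/8^l\rfloor$. Then
\[
 2^{-n}\eta(N)\leq\tau(N)\leq2^n\sum_{l=1}^{n+1}\eta(N_l).
\]
\label{th:comparison}
\end{proposition}
\begin{proof}
Each $\gamma^z$ has at most one nonzero entry at the twist $-N$. If this entry
lies in a row $i<n$, then $z\in Z(N)$. So the first inequality follows from
Lemma~\ref{th:domination}.

For the second one, consider the open intervals $(N_l/2,\,2N_l)$ for
$1\leq l\leq n+1$. They are pairwise disjoint, because
\[
 2N_{l+1}\leq\frac{N}{4\cdot8^l}\leq\frac{N_l}{2}.
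\]
Let $z\in Z(N)$. Since $z$ has at most $n$ roots, one of these intervals
contains none of the numbers $-z_j$. Let $L=N_l$ be the corresponding integer,
and let $i$ be the number of roots that exceed $-L$. We have $i<n$, since
$L\leq N$. A root that exceeds $-L$ satisfies $z_j+L\geq L/2$. Every other root
satisfies $|z_j|\geq2L$, and hence $|z_j+L|\geq|z_j|/2$. Therefore
\[
 \gamma^z_{i,-L}\geq2^{-n}L^iu_z(L)\geq2^{-n}L^iu_z(N).
\]
It follows that
\[
 u_z(N)\leq2^n\sum_{l=1}^{n+1}\sum_{i=0}^{n-1}\frac{\gamma^z_{i,-N_l}}{N_l^i}
\]
for every $z\in Z(N)$. Multiply by $q_z$ and sum over $z$.
\end{proof}

Recall that $\sF$ is locally a $k$th syzygy if and only if
$\codim\sExt^p(\sF,\cO)\geq p+k$ for all $p\geq1$ (see~\cite{ab} and
\cite[Section 1.1]{hl}). For $k=1$ this means that $\sF$ is torsion-free, and
for $k=2$ that it is reflexive. Thus the largest such $k$ is
\[
 k(\sF)=\min_{0\leq i<n}\,(i-\dim\sK^i),
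\]
where the zero sheaf has dimension $-\infty$. We have $k(\sF)=\infty$ if $\sF$
is locally free, and $0\leq k(\sF)\leq n-1$ otherwise.

\begin{theorem}
Consider any expansion of $\sF$. If $\sF$ is not locally free, then there are
constants $C,C'>0$ such that
\[
 C\,N^{-k(\sF)}\leq\tau(N)\leq C'N^{-k(\sF)} \quad\mbox{for }N\gg0.
\]
If $\sF$ is locally free, then $\tau(N)=0$ for $N\gg0$.
\label{th:rate}
\end{theorem}
\begin{proof}
By Lemma~\ref{th:duality}, $\h^i\sF(-N)$ is eventually a polynomial in $N$. It
is zero if $\sK^i=0$. Otherwise it has degree $\dim\sK^i$ and a positive
leading coefficient. So $\eta(N)$ vanishes for $N\gg0$ if $\sF$ is locally
free, and $N^{k(\sF)}\eta(N)$ has a finite positive limit if it is not. Since
$N_l/N$ tends to $8^{-l}$, the assertion follows from
Proposition~\ref{th:comparison}.
\end{proof}

\begin{remark}
(i) In particular, $\sF$ is reflexive if and only if $\tau(N)=O(N^{-2})$. If
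$\tau(N)=o(N^{1-n})$, then $\sF$ is a vector bundle and the series is finite.

\vspace{1mm}
\noindent
(ii) The ideal sheaf of a point $p\in\P^2$ has the series~\cite{es10}
\begin{equation}
 \gamma(\sI_p)=\sum_{k\geq2}\frac{2}{(k-1)k(k+1)}\,\gamma^{(0,-k)}.
 \label{eq:point}
\end{equation}
Here $\tau(N)=\frac1N+\frac1{N+1}$, in accordance with $k(\sI_p)=1$.
\end{remark}

\section{Slopes}
\label{sec:slope}
From now on, (\ref{eq:series}) is the Boij--S\"oderberg series of $\sF$. Fix
$1\leq s\leq n$, and let $Z_s$ be the set of $z\in Z$ of length $s$. We attach
a polygon to $Z_s$, prove an inequality for subsheaves of dimension at most
$s$, and evaluate this inequality on the series.

\subsection{The polygon in dimension $s$}
For a root sequence $z$ of length $s$, put
\[
 \mu(z)=-\frac{z_1+\cdots+z_s}{s}-\frac{s+1}{2}\in\frac1s\Z.
\]
This is the slope $\deg_s/\rk_s$ of a sheaf whose Hilbert polynomial is
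proportional to $P_z$. The slopes of the elements of $Z_s$ are distinct,
because $Z_s$ is a chain. They are bounded below by Lemma~\ref{th:roots}. So we
can write $Z_s=\{z^1>z^2>\cdots\}$, a finite or infinite list with increasing
slopes. The sum $\sum_{z\in Z_s}q_z|\mu(z)|$ is finite by (\ref{eq:finite}),
since $\sum_j(b-z_j)\leq sP_z(b)$.

By Theorem~\ref{th:rank}, the numbers $s!\,q_z$ for $z\in Z_s$ add up to
$r_s(\sF)$. For $0\leq m\leq r_s(\sF)$ we can therefore define
\[
 \Psi_s(m)=\sup\Big\{\sum_{z\in Z_s}c_z\mu(z)\ \Big|\
 0\leq c_z\leq s!\,q_z,\ \sum_{z\in Z_s}c_z=m\Big\}.
\]
The graph of $\Psi_s$ is the concave polygon, possibly with infinitely many
edges, whose edges have slopes $\mu(z)$ and horizontal lengths $s!\,q_z$. For a
vector bundle and $s=n$, it is the Boij--S\"oderberg polygon of~\cite{ac}.

\subsection{A linear inequality}
Let $x$ be a root sequence of length $s$, and let
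$D_r=\prod_{j\neq r}(x_r-x_j)$. The sign of $D_r$ is $(-1)^{r-1}$. For a
polynomial $f(t)=at^s+a't^{s-1}+\cdots$ of degree at most $s$, the divided
difference at $x_1,\dots,x_s$ is
\begin{equation}
 \sum_{r=1}^s\frac{f(x_r)}{D_r}=a(x_1+\cdots+x_s)+a'.
 \label{eq:divided}
\end{equation}
Following~\cite{ac}, we consider the linear functional
\[
 \phi_x(\gamma)=(s-1)!\sum_{r=1}^s\frac1{D_r}
 \sum_{i=0}^{r-1}(-1)^i\gamma_{i,x_r}.
\]
The next proposition adapts the proof of \cite[Theorem A]{ac}. We give the
argument in full, because $\sF$ may now have dimension greater than $s$.

\begin{proposition}
If $\sH\subset\sF$ is a subsheaf of dimension at most $s$, then
\[
 \deg_s\sH-\mu(x)\rk_s\sH\leq\phi_x(\gamma(\sF)).
\]
\label{th:functional}
\end{proposition}
\begin{proof}
Apply Theorem~\ref{th:pure} with $c=s-1$ and $d_p=-x_{p+1}$. We obtain a module
$M$ of finite length over $R=K[y_1,\dots,y_{s-1}]$ with Betti numbers
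$\beta_{r-1}=\beta/|D_r|$. We substitute linear forms on $\P^n$ for the $y_j$.
They are chosen successively so that $y_j$ vanishes at no associated point of
$\sE/(y_1,\dots,y_{j-1})\sE$, where $\sE$ is any of the three sheaves $\sH$,
$\sF$ and $\sF/\sH$. The resolution of $M$ then becomes a complex
$\sC_\bullet$ on $\P^n$ with
\[
 \sC_p=\cO(x_{p+1})^{\beta_p}, \qquad 0\leq p\leq s-1.
\]
Let $\sT$ be its homology in degree zero.

On a standard affine chart, the homology of $\sE\otimes\sC_\bullet$ is
$\Tor^R_\bullet(\sE,M)$. The module $M$ has a finite filtration with quotients
$K$. By the choice of the $y_j$, the Koszul homology $\Tor^R_p(\sE,K)$ vanishes
for $p>0$. Hence $\sE\otimes\sC_\bullet$ is a resolution of $\sE\otimes\sT$ for
each of the three sheaves. In particular, the map
$\sH\otimes\sT\rightarrow\sF\otimes\sT$ is injective.

The sheaf $\sH\otimes\sT$ is supported on the support of
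$\sH/(y_1,\dots,y_{s-1})\sH$, which has dimension at most one. So
\begin{equation}
 \chi(\sH\otimes\sT)\leq\h^0(\sH\otimes\sT)\leq\h^0(\sF\otimes\sT).
 \label{eq:chi}
\end{equation}
By (\ref{eq:divided}), the left side equals
\[
 \beta\sum_{r=1}^s\frac{\chi(\sH(x_r))}{D_r}
 =\frac{\beta}{(s-1)!}\big(\deg_s\sH-\mu(x)\rk_s\sH\big).
\]

To bound the right side of (\ref{eq:chi}), we use the spectral sequence
\[
 E_1^{-p,i}=\HH^i(\sF\otimes\sC_p)\Longrightarrow\HH^{i-p}(\sF\otimes\sT).
\]
On each page, consider the sum
$\sum_{i\leq p}(-1)^{i-p}\dim E^{-p,i}$. When we pass to the next page, this
sum drops by the rank of the differential from total degree $0$ to total degree
$1$. On the first page it equals $\beta\,\phi_x(\gamma(\sF))/(s-1)!$. On the
last page it equals $\h^0(\sF\otimes\sT)$, because the abutment vanishes in
negative degrees. Thus
\[
 \h^0(\sF\otimes\sT)\leq\frac{\beta}{(s-1)!}\,\phi_x(\gamma(\sF)),
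\]
and the proposition follows.
\end{proof}

\subsection{Evaluation on the series}
\begin{lemma}
For $x\in Z_s$, we have
\[
 \phi_x(\gamma(\sF))=r_{s-1}(\sF)+
 \sum_{z\in Z_s,\ z<x}s!\,q_z\big(\mu(z)-\mu(x)\big).
\]
\label{th:evaluation}
\end{lemma}
\begin{proof}
The functional $\phi_x$ involves finitely many entries, so it can be applied to
(\ref{eq:series}) term by term. Every $z\in Z$ is comparable with $x$.

Suppose that $z\geq x$, which includes the case $\ell(z)>s$. Then
$z_r\geq x_r$ for $1\leq r\leq s$. So either $x_r$ is a root of $z$, or at
least $r$ roots of $z$ exceed $x_r$. In both cases $\gamma^z_{i,x_r}=0$ for
$i<r$. Hence $\phi_x(\gamma^z)=0$.

Suppose that $z<x$, which includes the case $\ell(z)<s$. Then fewer than $r$
roots of $z$ exceed $x_r$, and so
$\sum_{i<r}(-1)^i\gamma^z_{i,x_r}=P_z(x_r)$. By (\ref{eq:divided}),
\[
 \phi_x(\gamma^z)=
 \begin{cases}
  s!\,(\mu(z)-\mu(x)) & \mbox{if }\ell(z)=s,\\
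  (s-1)! & \mbox{if }\ell(z)=s-1,\\
  0 & \mbox{if }\ell(z)<s-1.
 \end{cases}
\]
By Theorem~\ref{th:rank}, the sequences of length $s-1$ contribute
$r_{s-1}(\sF)$ in total.
\end{proof}

\begin{theorem}
For every $1\leq s\leq n$ and every subsheaf $\sG\subset\gr_s\sF$,
\[
 \deg_s\sG\leq\Psi_s(\rk_s\sG).
\]
Equivalently, the Harder--Narasimhan polygon of $\gr_s\sF$ lies on or below the
graph of $\Psi_s$.
\label{th:slope}
\end{theorem}
\begin{proof}
We may assume that $\sG\neq0$. Since $\gr_s\sF$ is pure of dimension $s$, the
number $m=\rk_s\sG$ satisfies $0<m\leq r_s(\sF)$. The tail sums
$\rho_a=\sum_{e\geq a}s!\,q_{z^e}$ decrease from $\rho_1=r_s(\sF)$ to $0$.
Choose $a$ with $\rho_{a+1}<m\leq\rho_a$, and put $x=z^a$.

Let $\sH\subset\sF_s$ be the inverse image of $\sG$. The exact sequence
\[
 0\rightarrow\sF_{s-1}\rightarrow\sH\rightarrow\sG\rightarrow0
\]
gives $\rk_s\sH=m$ and $\deg_s\sH=\deg_s\sG+r_{s-1}(\sF)$. We apply
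Proposition~\ref{th:functional} and Lemma~\ref{th:evaluation}. The term
$r_{s-1}(\sF)$ appears on both sides and cancels, which leaves
\[
 \deg_s\sG\leq(m-\rho_{a+1})\,\mu(x)+\sum_{e>a}s!\,q_{z^e}\,\mu(z^e).
\]
The right side is one of the sums in the definition of $\Psi_s(m)$. This proves
the inequality. The second formulation follows because $\Psi_s$ is concave and
the vertices of the Harder--Narasimhan polygon are points
$(\rk_s\sG,\deg_s\sG)$.
\end{proof}

\begin{remark}
Unlike the multiplicity, the degree of $\gr_s\sF$ is not determined by the
cohomology table. Let $L\subset\P^2$ be a line and let $p$ be a point. The
sheaves
\[
 \sI_p\oplus\cO_L \quad\mbox{and}\quad \cO_{\P^2}\oplus\cO_L(-1)
\]
have the same table. Their common series is (\ref{eq:point}) plus the single
term $\gamma^{(-1)}$, so $\Psi_1(1)=0$. Their torsion subsheaves have degrees
$0$ and $-1$ respectively. Hence the bound of Theorem~\ref{th:slope} is
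attained by the first sheaf, and it is strict for the second.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ac}
C.~Anghel and F.~Chindea,
{\it Boij--S\"oderberg and Harder--Narasimhan polygons of vector bundles on
projective space}, preprint (2026), arXiv:2611.15790.

\bibitem{ab}
M.~Auslander and M.~Bridger,
{\it Stable module theory}, Mem. Amer. Math. Soc. {\bf 94} (1969).

\bibitem{efw}
D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman,
{\it The existence of equivariant pure free resolutions},
Ann. Inst. Fourier {\bf 61} (2011), 905--926.

\bibitem{es09}
D.~Eisenbud and F.-O.~Schreyer,
{\it Betti numbers of graded modules and cohomology of vector bundles},
J. Amer. Math. Soc. {\bf 22} (2009), 859--888.

\bibitem{es10}
D.~Eisenbud and F.-O.~Schreyer,
{\it Cohomology of coherent sheaves and series of supernatural bundles},
J. Eur. Math. Soc. {\bf 12} (2010), 703--722.

\bibitem{hk}
J.~Herzog and M.~K\"uhl,
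{\it On the Betti numbers of finite pure and linear resolutions},
Comm. Algebra {\bf 12} (1984), 1627--1646.

\bibitem{hl}
D.~Huybrechts and M.~Lehn,
{\it The geometry of moduli spaces of sheaves}, second edition,
Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
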